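\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{claim}[thm]{Claim}

\newcommand{\C}{\mathbb{C}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Span}[1]{\langle#1\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Identifiable polynomial vectors]{On generic polynomial vectors with a unique Waring decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a general vector of at most $n+1$ forms in $n+1\ge 3$ variables, of arbitrary degrees at least three, has a unique Waring decomposition in exactly three cases: the ternary quintic, the quaternary cubic and the ternary vector of degrees $(3,3,4)$. For any number $r$ of such forms, uniqueness forces the rank to be at most $2n(r+3)$. It follows, with quadrics allowed, that there are finitely many identifiable cases for each $r\ge 3$, and essentially finitely many for each $n\ge2$. The proof rests on the monodromy of the divisors contracted by a tangential projection.
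\end{abstract}
\maketitle

\section{Introduction}\label{sec:intr}

By Sylvester's Pentahedral Theorem, a general complex cubic in four variables is a sum of five cubes in exactly one way. A canonical form of this kind may also exist for several forms at once. Let $U=\C^{n+1}$, fix degrees $2\le a_1\le\dots\le a_r$, and put
$$V=\Sym^{a_1}U\oplus\dots\oplus\Sym^{a_r}U,\qquad N_a=\binom{n+a}{n}.$$

\begin{defn}
A \emph{Waring decomposition} of $f\in V$ is an expression
\begin{equation}\label{eq:dec}
f=\sum_{i=1}^k\left(\lambda_i^1p_i^{a_1},\dots,\lambda_i^rp_i^{a_r}\right),\qquad p_i\in U,\ \lambda^j_i\in\C.
\end{equation}
The \emph{rank} of the type $(n;a_1,\dots,a_r)$ is the least $k$ for which the general $f$ has such an expression. The type is \emph{identifiable} if, for this $k$, the summands of the general $f$ are unique up to order.
\end{defn}

For an identifiable type a count of parameters gives
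\begin{equation}\label{eq:perfect}
N_{a_1}+\dots+N_{a_r}=k(n+r).
\end{equation}
Angelini, Galuppi, Mella and Ottaviani posed the following problem in \cite{AGMO}.

\medskip
{\bf Question.} Which types are identifiable?
\medskip

For $n=1$ there are infinitely many, and they were determined by Ciliberto and Russo \cite{CR}. \emph{From now on $n\ge2$.} The known examples are
\begin{equation}\label{eq:list}
(n;2,2),\quad(2;2,2,2,2),\quad(2;2,3),\quad(2;5),\quad(3;3),\quad(2;3,3,4).
\end{equation}
The first five are classical. The sixth was discovered in \cite{AGMO}, where it is suggested that the list is now complete. This has been confirmed in two situations.

\begin{thm}[Galuppi--Mella \cite{GM}, Beorchia--Galuppi \cite{BG}]\label{thm:known}
If $r=1$, or if $n=r=2$, every identifiable type appears in \eqref{eq:list}.
\end{thm}

The other evidence we know of comes from special families and from numerical experiments, see \cite{AGMO,An}. Our main result covers all dimensions, and lets the number of forms grow up to the number of variables.

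\begin{thm}\label{thm:class}
Let $a_1\ge3$ and $r\le n+1$. The type $(n;a_1,\dots,a_r)$ is identifiable if and only if it is $(2;5)$, $(3;3)$ or $(2;3,3,4)$.
\end{thm}

With no restriction on $r$, we show that canonical forms are short.

\begin{thm}\label{thm:bound}
An identifiable type with $a_1\ge3$ has rank $k\le 2n(r+3)$.
\end{thm}

Call the $j$-th form \emph{superfluous} if $N_{a_j}=k$. The $a_j$-th powers of $k$ general linear forms are then a basis, so deleting this form does not affect identifiability. The next statement includes quadrics.

\begin{thm}\label{thm:finite}
\begin{enumerate}
\item For each $n\ge2$, the degrees and ranks of identifiable types are bounded. Hence only finitely many of them have no superfluous form.
\item For each $r\ge3$, there are only finitely many identifiable types with $n\ge 2$.
\end{enumerate}
\end{thm}

Binary forms and pencils of quadrics show that $n\ge2$ and $r\ge3$ are needed. We do not prove that \eqref{eq:list} is complete. What remains open are types containing a quadric, and types with $r>n+1$ and $k\le 2n(r+3)$.

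As in \cite{Me,AGMO,GM,BG}, we start from the fact that identifiability makes a tangential projection birational. Instead of estimating the degree of this map, we study its Jacobian. The Jacobian has small degree and small multiplicities, while monodromy forces it to have many components, see Theorem \ref{thm:monodromy}. The argument needs the limits of decompositions in which two summands collide to fill a hypersurface. We check this by letting as many pairs as possible collide. Each collision saves one linear condition, and the savings absorb the arithmetic remainders that complicate the usual degenerations.

\section{Secant and tangential constructions}\label{sec:secant}

\subsection{The projective bundle}
Following \cite[\S2.2]{AGMO}, the summands in \eqref{eq:dec} form the cone over
$$X=\p\left(\sO_{\p^n}(a_1)\oplus\dots\oplus\sO_{\p^n}(a_r)\right)\subset\p(V),\qquad\dim X=n+r-1.$$
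A type is identifiable exactly when the $k$-secant map of $X$ is birational onto $\p(V)$. In this case $N_{a_j}\ge k$, because the $\lambda_i^j$ are unique, and $N_{a_j}\le k(n+1)$, because $f_j$ is a sum of $k$ powers. We set
$$c_j=N_{a_j}-k,\qquad e=\min\{a\mid N_a\ge k\}.$$
Then $\sum c_j=kn$. Since $N_{2e+1}/N_e=\prod_{i=1}^n\left(1+\frac{e+1}{e+i}\right)>n+1$, we have
\begin{equation}\label{eq:2e}
e\le a_1\le a_r\le 2e.
\end{equation}

\subsection{Joins with the tangential variety}\label{subsec:joins}
Let $Y\subset\p(W)$ be a smooth irreducible variety of dimension $d\ge2$, with $\dim W=k(d+1)$, and let $\hat Y$ be its cone without the vertex. Let $\sS$ be the rank two bundle on the Hilbert scheme $Y^{[2]}$ whose fibre is the linear span of the subscheme. Let $\sS_0\subset\sS$ be the smooth divisor over the nonreduced subschemes. Its image in $W$ is the cone over the tangential variety of $Y$.

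\begin{defn}
For $0\le 2s\le k$, let $J_s\subset W$ be the closure of the image of the sum map $\sS_0^s\times\hat Y^{k-2s}\to W$.
\end{defn}

The varieties $J_0\supset J_1\supset\cdots$ are irreducible, and $J_s$ has codimension at least $s$. For Veronese varieties such strata are studied in \cite{BB}.

\begin{lem}\label{lem:chain}
Assume $J_0=W$. If $J_s$ has codimension $s$ for some $s\ge1$, then $J_1$ is a hypersurface.
\end{lem}
\begin{proof}
It suffices to show that all the inclusions are strict. Suppose $J_t=J_{t+1}$. Put $P=\sS_0^{t+1}\times\hat Y^{k-2t-2}$. The sum map $\sigma\colon P\to J_t$ is a submersion near a general point $y_0$. For $i\le t+1$, let $P_i$ be obtained from $P$ by replacing the $i$-th factor with $\sS$. Then $P$ is a smooth divisor in $P_i$, and the sum map still sends $P_i$ into $J_t$. So near $y_0$ there is a holomorphic vector field on $P_i$ which is tangent to the fibres of the sum map and transverse to $P$.

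Follow this field for a time $\epsilon_i$ starting at $y\in P$, and let $\xi_i(y,\epsilon_i)\in Y^{[2]}$ be the $i$-th subscheme of the point reached. For small $\epsilon_i\ne0$ it consists of two distinct points, which occur with nonzero coefficients in a decomposition of $\sigma(y)$. Their affine tangent spaces therefore lie in $T_{\sigma(y)}J_t$. The same is true for the $k-2t-2$ single points $x_l(y)$ of $y$. By transversality the map
$$(y,\epsilon_1,\dots,\epsilon_{t+1})\mapsto\big((\xi_i(y,\epsilon_i))_i,(x_l(y))_l\big)\in (Y^{[2]})^{t+1}\times Y^{k-2t-2}$$
is a submersion at $(y_0,0)$. Hence the affine tangent spaces at $k$ general points span a space of dimension at most $\dim J_{t+1}<\dim W$. By Terracini's Lemma this contradicts $J_0=W$.
\end{proof}

\section{Tangential projections and monodromy}\label{sec:monodromy}

Keep the notation of \S\ref{subsec:joins}. Assume that $k\ge4$, that the $k$-secant map of $Y$ is birational, and that $J_1$ is a hypersurface.

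Let $x_1,\dots,x_{k-1}\in Y$ be general, and let $H=(H_0,\dots,H_d)$ be a basis of the linear forms vanishing on their tangent spaces. By \cite[Theorem 5.2]{AGMO}, see also \cite{Me,CR}, the tangential projection $\tau\colon Y\dasharrow\p^d$ given by $H$ is birational. Let
$$R\in|K_Y+(d+1)L|,\qquad L=\sO_Y(1),$$
be its Jacobian divisor, locally defined by $\det(H,\partial_1H,\dots,\partial_dH)$. Outside $R$ the map $\tau$ is defined and \'etale.

Let $E_i$ be the exceptional divisor over $x_i$, and let $q^{(i)}$ be the vector of quadratic terms of $H$ at $x_i$. The tangent space to the tangential variety at a general tangent vector $v$ at $x_i$ is spanned by the tangent space to $Y$ and the second derivatives $\partial_v\partial_w$. So Terracini's Lemma for the hypersurface $J_1$ says that the differential of $q^{(i)}$ has generic rank $d$. Thus $\tau$ maps $E_i$ onto a hypersurface $\Phi_i=\{g_i=0\}$, whose degree $\delta$ is independent of $i$. For $k=2$ this is the fundamental hypersurface of \cite{CMR}. The $\Phi_i$ are distinct because $\tau$ is birational.

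Let $D_i$ be the divisor of $g_i(H)$ on $Y$. Write $D_i=Z+M_i$, where $Z$ is the greatest common part of $D_1,\dots,D_{k-1}$.

\begin{lem}\label{lem:jac}
\begin{enumerate}
\item Each $D_i$ is supported on $R$.
\item $R$ has multiplicity $d+3$ at $x_i$.
\item For $j\ne i$, the tangent cone of $D_j$ at $x_i$ has equation $g_j(q^{(i)})$, of degree $2\delta$. The multiplicity of $D_i$ at $x_i$ is greater than $2\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
A component of $D_i$ not in $R$ would map onto $\Phi_i$, which is already the image of $E_i$. This gives (1). On the blow up, $\tau$ is a local isomorphism at the general point of $E_i$. The coefficient of $E_i$ in its Jacobian is therefore zero, and it equals $\operatorname{mult}_{x_i}R+(d-1)-2(d+1)$. This gives (2). Finally $g_j(q^{(i)})$ vanishes identically if and only if $j=i$.
\end{proof}

As the unordered set $\{x_1,\dots,x_{k-1}\}$ moves, monodromy permutes the components of $R$, and acts on the indices through the full group $S_{k-1}$. Equivalently, one may work over an algebraic closure of $\C(Y^{k-1})$ and use its Galois group over $\C(Y^{k-1})^{S_{k-1}}$. We will use the following observation several times.

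\begin{enumerate}
\item[$(*)$] Let a group permute $s$ prime divisors, and let it permute $t$ indexed divisors supported on them, acting on the indices through $S_t$. Then these $t$ divisors are all equal, or $s\ge t$.
\end{enumerate}
Indeed, if two of them are equal, so are all. Otherwise $S_t$ is a quotient of a subgroup of $S_s$.

\begin{thm}\label{thm:monodromy}
Under the assumptions of this section, one of the following holds.
\begin{enumerate}
\item[(I)] $k\le d+5$, and at least $k-2$ distinct components of $\sum M_j$ pass through each $x_i$.
\item[(II)] $M_1,\dots,M_{k-1}$ are distinct members of a pencil without fixed components, and $x_i\in M_j$ if and only if $i=j$.
\end{enumerate}
\end{thm}
\begin{proof}
The tangent cones of $D_2,\dots,D_{k-1}$ at $x_1$ are supported on that of $R$, which has at most $d+3$ components. Suppose they are not all equal. Then $(*)$, applied to the stabilizer of $x_1$, gives $k-2\le d+3$. Moreover the parts of $M_2,\dots,M_{k-1}$ made of components through $x_1$ are not all equal, and $(*)$ gives the rest of (I).

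Suppose the tangent cones are equal. For $j\ge3$ some $g_j-\lambda g_2$ then vanishes on $\Phi_1$, so $g_j\in\Span{g_1,g_2}$. Hence the $M_j$ are distinct members of a pencil without fixed components. By Lemma \ref{lem:jac}(3), $x_1\in M_1$. If $x_1$ lies on no other $M_j$ we are in case (II). Otherwise it lies on all of them, so $k-1\le d+3$ and (I) holds.
\end{proof}

The bound in (I) is sharp: Hilbert's quintic has $d=2$ and $k=7$. Case (II) occurs for the rational normal scrolls of \cite{CR}.

\section{Collisions on the projective bundle}\label{sec:collisions}

We now verify that $J_1$ is a hypersurface for $Y=X$.

\begin{prop}\label{prop:J}
Consider a type with $r\ge2$ and $a_1\ge3$ satisfying \eqref{eq:perfect} and $J_0=V$. Then $J_1$ is a hypersurface in each of the following cases:
\begin{enumerate}
\item $k\ge 2r(n-1)+2$, and $n\ge3$ or $a_1\ge4$;
\item $n\ge3$ and $r\le n+1$.
\end{enumerate}
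\end{prop}

We need the subabundant part of the theorem of Abo and Vannieuwenhoven on tangential varieties of Veronese varieties.

\begin{thm}[{\cite[Theorem 1.1]{AV}}]\label{thm:AV}
Let $a\ge3$, $s(2n+1)\le N_a$ and $(n,a,s)\ne(2,3,2)$. For $s$ general pairs $(p,v)\in U^2$, the subspaces $p^{a-2}\Span{p,v}U\subset\Sym^aU$, each of dimension $2n+1$, are independent.
\end{thm}

The next lemma distributes the points among the $r$ forms, in the manner of \cite{AOP,AGMO,BG}.

\begin{lem}\label{lem:split}
Assume \eqref{eq:perfect}, $J_0=V$, $k>r$, $a_1\ge3$, and $n\ge3$ or $a_1\ge4$. Suppose $k=k_1+\dots+k_r$ with $k_j\ge0$ and
\begin{equation}\label{eq:split}
nk_j-\lfloor k_j/2\rfloor\le c_j,\qquad \lceil k_j/2\rceil(2n+1)\le N_{a_j}\qquad\text{for all }j.
\end{equation}
Then $J_1$ is a hypersurface.
\end{lem}
\begin{proof}
Assign to the $j$-th form $\lfloor k_j/2\rfloor$ general pairs $(p,v)$, and one general single point $q$ if $k_j$ is odd. Let $s\ge1$ be the total number of pairs. Parametrize $J_s$ by sums of terms
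$$\left(p^{a_i-1}(\lambda^ip+\mu^iv)\right)_{i=1}^r\qquad\text{and}\qquad\left(\mu^iq^{a_i}\right)_{i=1}^r.$$
Take the differential at the point where $\lambda=0$, and where $\mu$ is the $j$-th unit vector $\mathbf e_j$ for the terms assigned to the $j$-th form. Its image is $\bigoplus_jT_j$, where $T_j\subset\Sym^{a_j}U$ is spanned by
\begin{itemize}
\item $p^{a_j-2}\Span{p,v}U$ and $q^{a_j-1}U$, for the terms assigned to the $j$-th form;
\item $p^{a_j-1}\Span{p,v}$ and $q^{a_j}$, for the other terms.
\end{itemize}
The spaces of the first kind are independent by Theorem \ref{thm:AV}, after completing $q$ to a pair. In characteristic zero, a general point or a general tangent vector imposes the maximal number of conditions on any linear system, cf.\ \cite{CM}. By the first inequality in \eqref{eq:split} we get $\dim T_j=k+nk_j-\lfloor k_j/2\rfloor$. These numbers add up to $\dim V-s$, and Lemma \ref{lem:chain} applies.
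\end{proof}

Since $\lceil t/2\rceil(2n+1)\le t+n+(nt-\lfloor t/2\rfloor)$, the second inequality in \eqref{eq:split} follows from the first when $k_j\le k-n$. It also follows when the first holds with $c_j-n$ in place of $c_j$.

\begin{proof}[Proof of Proposition \ref{prop:J}]
(1) For $c\ge0$ let $\kappa(c)$ be the largest $t$ with $nt-\lfloor t/2\rfloor\le c$. Then
$$\left(n-\tfrac12\right)\kappa(c)\le c\le\left(n-\tfrac12\right)\kappa(c)+n-1.$$
Note that $c_r\ge kn/r\ge n$. We have $\kappa(c_1)+\dots+\kappa(c_{r-1})+\kappa(c_r-n)\ge k$, since otherwise
$$kn-n\le\left(n-\tfrac12\right)(k-1)+r(n-1),$$
that is $k\le2r(n-1)+1$. Choose $k_j$ with sum $k$, bounded by these values of $\kappa$. For $j<r$ we have $c_j\le kn/2$, so $k_j\le2k/3\le k-n$. Hence \eqref{eq:split} holds for all $j$.

(2) By (1) we may assume $k\le2r(n-1)+1$. Then \eqref{eq:perfect} gives $N_3\le 4n^2-1$, so $n\le17$. Testing the divisibility in \eqref{eq:perfect} leaves $28$ types. Those made of cubics only are the following.
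$$\begin{array}{c|l||c|l}
n&(r,k)&n&(r,k)\\ \hline
3&(2,8),\ (3,10)&10&(10,143)\\
4&(3,15)&11&(11,182)\\
5&(2,16),\ (3,21),\ (5,28)&12&(9,195)\\
6&(2,21),\ (3,28),\ (6,42)&13&(13,280)\\
7&(3,36),\ (5,50),\ (7,60),\ (8,64)&14&(14,340)\\
8&(4,55),\ (7,77)&15&(15,408)\\
9&(6,88),\ (9,110)&&
\end{array}$$
Unless $n=r=9$, the number $t=\lceil k/r\rceil$ satisfies $nt-\lfloor t/2\rfloor\le N_3-k$ and $t\le k-n$. So Lemma \ref{lem:split} applies with $k_j\le t$. For the five mixed types it applies with the values below.
$$\begin{array}{c|c|c|c|c|c}
n&\text{cubics}&\text{quartics}&k&k_j\text{ for a cubic}&k_j\text{ for a quartic}\\ \hline
5&4&1&35&4&19\\
7&6&1&75&6&39\\
7&7&1&78&6&36\\
7&6&2&92&4&34\\
8&6&1&99&8&51
\end{array}$$

There remain nine cubics with $n=9$, $N_3=220$, $k=110$. We modify the proof of Lemma \ref{lem:split}. Assign six pairs to each of the first eight forms and five pairs to the ninth, so $s=53$. For $i=1,2$ let $(p_i,v_i)$ be a pair of the $i$-th form. Assign a general point $q_i$ to the $i$-th form, and a general point $w_i$ of the line $\Span{p_i,q_i}$ to the ninth.

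At $q_i$ take $\mu=\mathbf e_i+\epsilon\mathbf e_3$. The cubics $p_i^3,p_i^2q_i,q_i^3,w_i^3$ span $\Sym^3\Span{p_i,q_i}$, so the image of the differential contains $q_i^2p_i\otimes\mathbf e_i$. It also contains $q_i^2p_i\otimes(\mathbf e_i+\epsilon\mathbf e_3)$. Hence its limit for $\epsilon\to0$ contains $\bigoplus T_j$, with $T_3$ enlarged by $q_1^2p_1$ and $q_2^2p_2$.

The space $\Sym^3\Span{p_i,q_i}$ lies in $p_i^2U+q_i^2U$, and also in $p_i^2U+w_i^2U$. So the generators of $T_j$ coming from the terms of the $j$-th form and from the two lines lie in a sum of at most ten general spaces as in Theorem \ref{thm:AV}. This sum is direct. The generators are therefore independent, except that $w_i^3$ is redundant in $T_i$ for $i=1,2$. The remaining points and tangent vectors are general. Thus the nine summands have dimensions
$$220,\ 220,\ 214,\ 212,\ 212,\ 212,\ 212,\ 212,\ 213.$$
The total is $1927=\dim V-53$, and Lemma \ref{lem:chain} concludes.
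\end{proof}

\section{A bound on the degrees}\label{sec:degrees}

The following inequality is of Noether--Fano type. Such inequalities were brought into the subject in \cite{Me}; here we use one for the secant map itself.

\begin{prop}\label{prop:NF}
An identifiable type satisfies $\sum_j(a_j-e)\le n$. If moreover $N_e\ge k+n$, then
$$\sum_j(a_j-e)+\frac{r}{e^{n-1}}<n+1.$$
\end{prop}
\begin{proof}
The points $p_1,\dots,p_k\in\p^n$ in the decomposition of the generic $f$ are defined over a finite extension of $F=\C(\p(V))$. We use the usual height for the places $\nu$ lying over prime divisors of $\p(V)$. It is normalized so that the height of a point over $F$ is the degree of its coprime homogeneous coordinates. For a vector, $\nu$ denotes the least valuation of an entry. The height of a subspace is that of its Pl\"ucker point. Let $\gamma$ be the sum of the heights of the $p_i$. For $a\ge e$ let $h_a\ge0$ be the height of $\Lambda_a=\Span{p_1^a,\dots,p_k^a}$.

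\begin{claim}\label{cl:1} $h_{a+1}\ge h_a+\gamma$.\end{claim}
\begin{proof}[Proof of the Claim]
Given $\nu$, scale the points so that $\nu(p_i)=0$, and choose a constant linear form $y$ with all $y(p_i)$ units. Contraction with $y$ sends $\bigwedge p_i^{a+1}$ to a unit times $\bigwedge p_i^a$. So, for any scaling, $\nu(\bigwedge p_i^{a+1})\le\nu(\bigwedge p_i^a)+\sum\nu(p_i)$. Now sum over $\nu$.
\end{proof}

\begin{claim}\label{cl:2} If $N_e\ge k+n$ then $\gamma\le e^{n-1}h_e$.\end{claim}
\begin{proof}[Proof of the Claim]
Add $N_e-k-n$ general constant points to the $p_i$. The forms of degree $e$ through all these points make up a space $\Span{s_1,\dots,s_n}$ of height at most $h_e$. Its base locus is finite, being a general linear section of the Veronese variety. The resultant $\operatorname{Res}(s_1,\dots,s_n,y)$ is a nonzero polynomial in the linear form $y$, whose coefficients have degree $e^{n-1}$ in the Pl\"ucker coordinates of this space. It is divisible by $\prod y(p_i)$, and heights of polynomials add by Gauss's Lemma.
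\end{proof}

\begin{claim}\label{cl:3} $\sum_j h_{a_j}+kn\le(n+1)\gamma$.\end{claim}
\begin{proof}[Proof of the Claim]
Let $\theta$ be the generator of $\Omega^n_{\p^n}(n+1)$ and put $\Theta=\bigwedge_i\theta(p_i)\ne0$. The fibres of $f\mapsto\{p_1,\dots,p_k\}$ are the linear spaces $\bigoplus_j\Lambda_{a_j}$, of codimension $kn$. Their coprime Pl\"ucker coordinates define a section of $\Omega^{kn}_{\p(V)}(\sum h_{a_j}+kn)$ without divisorial zeros, and $\Theta$ is a multiple of this section. Rescaling $p_i$ by $\lambda$ multiplies $\Theta$ by $\lambda^{n+1}$. By the product formula it suffices to prove that, when all $\nu(p_i)=0$, the coefficients of $\Theta$ in local coordinates of $\p(V)$ are integral at $\nu$.

This is clear if $\nu$ is unramified. Otherwise, work near a general point of the branch divisor $\{t=0\}$. An affine coordinate of a point $p_i$ in a monodromy cycle of length $l$ has the form $\sum_{m<l}t^{m/l}\xi_m$, with $\xi_m$ holomorphic. The wedge of the differentials of its $l$ conjugates is a constant times $\bigwedge_m d(t^{m/l}\xi_m)$. This is $t^{(l-1)/2}$ times a form with at most a logarithmic pole. There are $n\ge2$ coordinates and some cycle has $l\ge2$. So $\Theta$ is a logarithmic form multiplied by a power of $t$ with exponent at least one.
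\end{proof}

Claims \ref{cl:1} and \ref{cl:3} give $rh_e+\gamma\sum(a_j-e)<(n+1)\gamma$. Both statements follow, the second by Claim \ref{cl:2}.
\end{proof}

\section{Identifiability of polynomial vectors}\label{sec:ident}

We first make Theorem \ref{thm:monodromy} numerical for $Y=X$. Put
$$\rho=na_r+\sum_ja_j-n-1.$$

\begin{prop}\label{prop:count}
Consider an identifiable type with $r\ge2$ for which $J_1$ is a hypersurface. Assume $k\ge\max\{7,n+3\}$ and $\binom{k-1}2>\rho+n$. Then one of the following holds.
\begin{enumerate}
\item[(I)] $k\le n+r+4$, and in addition $k\le2n+1$ or $\rho\ge2(k-1)$.
\item[(II)] $\rho\ge2(k-1)$ and $3\rho>(k-3)e$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $h$ be the pullback to $X$ of the hyperplane class of $\p^n$, and let $p_i\in\p^n$ be the image of $x_i$. Since $K_X=-rL+(\sum a_j-n-1)h$, we have
$$R\sim nL+\left(\textstyle\sum a_j-n-1\right)h.$$
An effective class $\alpha L+\beta h$ has $\alpha\ge0$ and $\beta\ge-\alpha a_r$. So all but at most $n$ components of $R$ are pulled back from hypersurfaces of $\p^n$, and the degrees of these hypersurfaces add up to at most $\rho$.

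Take a component of some $M_i$. The parts of $D_1,\dots,D_{k-1}$ supported on its monodromy orbit are not all equal. By $(*)$ the orbit has at least $k-1>n$ elements, all of the same class. Hence every $M_i$ comes from $\p^n$.

Suppose we are in case (I) of Theorem \ref{thm:monodromy}, so $k\le n+r+4$. If $\rho<2(k-1)$, all components of $\sum M_j$ are hyperplanes. There are at most $\rho$ of them, and each contains at most $n$ of the $p_i$. Counting incidences gives $(k-1)(k-2)\le n\rho<2n(k-1)$, so $k\le2n+1$.

Suppose now we are in case (II). We let the points vary, and call $x_k$ the running point of $X$. Then $R$ is the general fibre over $X^{k-1}$ of the divisor $\sR\subset X^k$ where the $k$ tangent spaces fail to span, and $M_i$ is the general fibre of a divisor $\sM_i$ all of whose components depend on $x_k$. The divisor $\sR$ is $S_k$-invariant. Each of its components is invariant under the connected group $G=GL(U)\times(\C^*)^r$. At most $\rho+n$ components depend on $x_k$.

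\begin{claim}\label{cl:sym}
Every component $B$ of $\sM_1$ is pulled back from $(\p^n)^k$, is invariant under the even permutations of $p_2,\dots,p_k$, and has degree at least $2$ in $p_k$.
\end{claim}
\begin{proof}[Proof of the Claim]
The stabilizer in $G$ of a point of $X$ acts on $\p^n$ as the stabilizer of a point. As $n\ge2$, it preserves no hypersurface. So $B$ depends on $m\ge3$ of the variables. If $m\le k-2$, permuting $x_1,\dots,x_{k-1}$ gives at least $\binom{k-1}{m-1}>\rho+n$ components depending on $x_k$. Hence $m\ge k-1$, and the $S_k$-orbit of $B$ has at most $\frac{k}{k-1}(\rho+n)<\binom k2$ elements.

For $k\ge7$, a subgroup of $S_k$ of index less than $\binom k2$ contains the alternating group on some $k-1$ letters \cite[Theorem 5.2B]{DM}. The $\sM_i$ have no common components, so a permutation fixing $B$ and the index $k$ also fixes the index $1$. Thus these letters are $2,\dots,k$. In particular $B$ depends on $x_2,\dots,x_k$ only through $p_2,\dots,p_k$. The torus $(\C^*)^r$ has a dense orbit on each fibre of $X\to\p^n$, so $B$ depends on $x_1$ only through $p_1$.

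Suppose the equation of $B$ is linear in each of $p_2,\dots,p_k$. It is invariant under the perfect group $A_{k-1}$, so it is the sum of a symmetric and an alternating form. The latter is zero since $k-1>n+1$. Fixing $p_1$ and setting $p_2=\dots=p_k$, we get a hypersurface invariant under the stabilizer of $p_1$, which is impossible.
\end{proof}

The $M_i$ have no common components, so the Claim gives $\rho\ge2(k-1)$. Let $\sM_1$ have degree $b'$ in $p_1$ and degree $b$ in each other variable. It contains the locus $p_k=p_1$, hence all the loci $p_l=p_1$. So there is a hypersurface of degree $b'$ through $k-1$ general points, and $b'\ge e$.

\begin{claim}\label{cl:3b} $b'\le3b$.\end{claim}
\begin{proof}[Proof of the Claim]
View the equation $m_i$ of $\sM_i$ as a form of degree $b$ in $p_k$, whose coefficients are coprime polynomials in $p_1,\dots,p_{k-1}$. Write $m_1\wedge m_2=\alpha\omega$, where $\alpha$ is a polynomial and $\omega$ has coprime entries. Then $\omega$ represents the pencil, so it is symmetric in $p_1,\dots,p_{k-1}$ up to a scalar. The only member of the pencil through $p_2$ is $m_2$. So contracting $\omega$ with the evaluation at $p_2$ gives $\beta m_2$ for a polynomial $\beta$, and
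$$m_1(p_2)=\alpha\beta\ne0.$$
The left side has degrees $b',2b,b$ in $p_1,p_2,p_3$. By symmetry $\alpha$ has the same degree in $p_1$ and $p_2$, and $\beta$ has the same degree in $p_1$ and $p_3$. Therefore $b'\le2b+b$.
\end{proof}

We finish with Darboux's classical bound on multiple components. For fixed general $p_1,\dots,p_{k-1}$, the nonzero form $m_1\,dm_2-m_2\,dm_1$ has coefficients of degree $2b-1$. It is divisible by $m_i/(m_i)_{\rm red}$ for every $i$, and these factors are pairwise coprime. Hence
$$\rho\ge\sum_i\deg(m_i)_{\rm red}\ge(k-1)b-(2b-1)>(k-3)b\ge\frac{(k-3)e}3.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The three types are identifiable by the theorems of Hilbert, Sylvester and \cite{AGMO}. Conversely, take an identifiable type. By Theorem \ref{thm:known} we may assume $r\ge2$, and $r=3$ if $n=2$.

Let $n=2$. By Proposition \ref{prop:NF} we have $e\ge3$, and the degrees are $(e,e,e)$, $(e,e,e+1)$, $(e,e+1,e+1)$ or $(e,e,e+2)$. By \eqref{eq:perfect},
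$$5(k-N_{e-1})=(3-e)(e+1)+\eta,$$
where $\eta$ is respectively $0$, $e+2$, $2e+4$ or $2e+5$. This is a positive multiple of $5$ only for the degrees $(3,3,4)$ and $(3,4,4)$. The latter type has $k=8$ and $N_3=k+2$, and violates the second inequality of Proposition \ref{prop:NF}.

Let $n\ge3$. By Proposition \ref{prop:J}, $J_1$ is a hypersurface. We have
$$k\ge\frac{2N_3}{n+2}=\frac{(n+1)(n+3)}3\ge2n+2.$$
We claim that $2k>\rho+2$, where $k$ is regarded as the rational number defined by \eqref{eq:perfect}. If all the degrees are $3$, this reads
$$\frac{2rN_3}{n+r}>2n+3r+1.$$
It holds for $r=2$ as $k\ge 2n+2$, and for $r=n+1$ as $N_3\ge5n+4$. By concavity it holds in between. Raising one degree by $1$ increases $\rho$ by at most $n+1$, and increases $2k$ by at least $\frac2{2n+1}\binom{n+3}4\ge n+1$. This proves the claim. It follows that $\binom{k-1}2\ge3(k-1)>\rho+n$. So Proposition \ref{prop:count} applies, and both of its alternatives fail.
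\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Theorem \ref{thm:known} we may assume $r\ge2$. Suppose $k>2n(r+3)$. Then $k\ge3(2n+r)+3$. If $n=2$ we have $k>N_3$, so $a_1\ge4$. By Proposition \ref{prop:J}(1), $J_1$ is a hypersurface. Proposition \ref{prop:NF} and \eqref{eq:2e} give $\rho<(2n+r)e$. Since $k-1\ge N_{e-1}\ge e$, we get
$$\binom{k-1}2>\frac32(2n+r)e>\rho+n.$$
So Proposition \ref{prop:count} applies. But $k>n+r+4$ and $(k-3)e\ge3(2n+r)e>3\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
(1) Fix $n$. By \eqref{eq:2e} it suffices to bound $e$. We may delete the superfluous forms, after which $r\le\sum c_j=kn$. Suppose $e$ is large, so that $k\sim e^n/n!$. Theorem \ref{thm:bound} gives $r\ge\frac k{2n}-3\ge(n+1)e^{n-1}$. Hence $N_e-k\le n-1$ by Proposition \ref{prop:NF}.

At most $k$ of the forms have degree $e$, because they are general, not superfluous, and lie in a space of dimension $k$. By Proposition \ref{prop:NF} there are at most $n$ other forms, each of degree at most $e+n$. Therefore
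$$kn=\sum c_j\le k(n-1)+n(N_{e+n}-N_{e-1}).$$
This gives $k=O(e^{n-1})$, a contradiction.

(2) Fix $r\ge3$. By (1) it suffices to bound $n$. If $a_1\ge3$, Theorem \ref{thm:bound} gives $N_3\le k(n+1)\le2n(n+1)(r+3)$, which bounds $n$.

Let $a_1=2$ and let $n$ be large. Then $N_{a_r}\le k(n+1)\le(n+1)N_2$, so $a_r\le3$. If $y$ is the number of cubics, \eqref{eq:perfect} reads
$$6k(n+r)=(n+1)(n+2)(3r+yn).$$
So $n+r$ divides $r(r-1)(r-2)(3-y)$. For large $n$ this forces $y=3$ and $k=N_2$. The quadrics are then superfluous and $(n;3,3,3)$ is identifiable, against Theorem \ref{thm:class}.
\end{proof}

\end{document}
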